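\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\CC}{{\cal C}}
\newcommand{\KK}{{\cal K}}
\newcommand{\RR}{{\cal R}}
\newcommand{\MM}{{\cal M}}
\newcommand{\BB}{{\cal B}}
\newcommand{\UU}{{\cal U}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\partial}
\newcommand{\NJ}{({\rm N}_J)}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\title{Periodic Solutions to Hyperbolic Systems:\\
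A Necessary and Sufficient Non-Resonance Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider linear first-order hyperbolic systems on an interval, with time-periodic
coefficients and reflecting boundaries. We prove that the Fredholm alternative for continuous
periodic solutions holds, and persists under uniformly small perturbations of the coefficients,
if and only if an explicit system of strict inequalities has a positive solution. The
characteristic speeds may cross or coincide arbitrarily, and no structural condition is imposed
on the lower order terms. For generic speeds the same condition is necessary and sufficient for
the Fredholm property of each individual problem. We also characterize, among the problems
satisfying the Fredholm alternative, those with $C^q$-regular solutions.
\end{abstract}

\section{Introduction}

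\subsection{Problem and main results}

We study the hyperbolic system
\begin{equation}\label{pde}
\d_tu_j+a_j(x,t)\d_xu_j+\sum_{k=1}^nb_{jk}(x,t)u_k=f_j(x,t),\quad x\in(0,1),\ j=1,\dots,n,
\end{equation}
together with the conditions
\begin{equation}\label{per}
u(x,t+2\pi)=u(x,t)
\end{equation}
and
\begin{equation}\label{bc}
u_j(0,t)=\sum_{k>m}r_{jk}(t)u_k(0,t)\quad(j\le m),\qquad
u_j(1,t)=\sum_{k\le m}r_{jk}(t)u_k(1,t)\quad(j>m).
\end{equation}
Here $0<m<n$; for $m=0$ or $m=n$ one has a uniquely solvable Cauchy problem in $x$. Put
$\T=\R/2\pi\Z$ and $\Pi=[0,1]\times\T$. Our only standing assumptions are that the coefficients
are real and that
\[
a_j\in C^1(\Pi),\quad a_j\ne0\mbox{ on }\Pi,\quad b_{jk}\in C(\Pi),\quad r_{jk}\in C(\T).
\]

Kmit and Recke \cite[Theorem 1.2]{KR} proved the Fredholm alternative for
\eqref{pde}--\eqref{bc} under two hypotheses. One is a bound on the amplification of a wave
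during a round trip between the boundaries. The other is the factorization
\begin{equation}\label{levy}
b_{jk}=\tilde b_{jk}(a_k-a_j)\quad\mbox{with }\tilde b_{jk}\in C^1(\Pi),\quad j\ne k.
\end{equation}
We remove \eqref{levy}, and we replace the bound by a condition which is also necessary for
robust Fredholm solvability. Informally, the condition says that the problem becomes dissipative
in a weighted supremum norm once each component is given a suitable direction of propagation.
Only couplings between components with equal speeds count.

To state the results, set
\[
\al_j=1/a_j,\qquad \be_{jk}=b_{jk}/a_j,\qquad X_j=\d_x+\al_j\d_t .
\]
The $j$-th characteristic through $(x,t)$ is the solution $\xi\mapsto\tau_j(\xi,x,t)$ of
$\d_\xi\tau_j=\al_j(\xi,\tau_j)$, $\tau_j(x,x,t)=t$. We read $X_j$ as the derivative along these
curves. We write \eqref{bc} as $B_0(t)u(0,t)=0$, $B_1(t)u(1,t)=0$, where $B_0$ has $m$ rows and
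$B_1$ has $n-m$ rows.

\begin{defn}
Let $\CC_n=C(\Pi;\R^n)$. A function $u\in\CC_n$ is a \emph{continuous solution} if it satisfies
\eqref{bc} and $X_ju_j+\sum_k\be_{jk}u_k=\al_jf_j$ for all $j$. Let $\KK$ be the space of
continuous solutions for $f=0$, and $\RR$ the space of all $f\in\CC_n$ for which a continuous
solution exists. The problem is \emph{Fredholm} if $\dim\KK$ and $\mathop{\rm codim}\RR$ are
finite. It satisfies the \emph{Fredholm alternative} if, in addition, these numbers are equal.
\end{defn}

Integration along characteristics shows that this is the notion of solution used in \cite{KR}.
By Lemma~\ref{red} below, the Fredholm alternative implies that $\RR$ is closed and that, if
$\KK=\{0\}$, the map $f\mapsto u$ is bounded on $\CC_n$.

Call a set $J\subset\{1,\dots,n\}$ of $m$ elements \emph{admissible} if, for all $t$, the columns
of $B_0(t)$ with indices in $J$ and the columns of $B_1(t)$ with indices outside $J$ form
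invertible matrices. For example, $\{1,\dots,m\}$ is admissible. Put $\eps_j=1$, $x_j=0$ for
$j\in J$, and $\eps_j=-1$, $x_j=1$ for $j\notin J$. Then \eqref{bc} can be rewritten as
\[
u_j(x_j,t)=\sum_{k:\,\eps_k\ne\eps_j}r^J_{jk}(t)u_k(x_j,t),\quad j=1,\dots,n.
\]

\begin{defn}
The \emph{non-resonance condition} $\NJ$ holds if $J$ is admissible and there are positive
functions $p_1,\dots,p_n\in C^1(\Pi)$ such that, for all $j$, $x$ and $t$,
\begin{align}
\eps_j\big(X_jp_j+\be_{jj}p_j\big)(x,t)&>\sum_{k\ne j:\ a_k(x,t)=a_j(x,t)}|\be_{jk}(x,t)|\,p_k(x,t),
\label{N1}\\
p_j(x_j,t)&>\sum_{k:\,\eps_k\ne\eps_j}|r^J_{jk}(t)|\,p_k(x_j,t).\label{N2}
\end{align}
\end{defn}

Our main result has no hypothesis beyond the standing ones.

\begin{thm}\label{main}
The following statements are equivalent.

(a) Condition $\NJ$ holds for some $J$.

(b) The Fredholm alternative holds for every problem whose coefficients are sufficiently close
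to $a_j,b_{jk},r_{jk}$ in the supremum norm.

(c) Every problem with $C^1$-coefficients sufficiently close to $a_j,b_{jk},r_{jk}$ in the
supremum norm is Fredholm.
\end{thm}

The next theorem concerns individual problems. A \emph{type} is a finite sequence
$g=(j_1,\dots,j_l)$ of indices with $j_i\ne j_{i+1}$. A \emph{broken characteristic} of type $g$
starts on $\d\Pi$, crosses $\Pi$ along a $j_1$-th characteristic, returns along a $j_2$-th
characteristic, and so on. We use two conditions.
\begin{itemize}
\item[(L)] For $j\ne k$, on every $j$-th characteristic, $b_{jk}$ vanishes at almost every point
where $a_j=a_k$.
\item[(F)] There is no nonempty type $g$ such that the broken characteristics of type $g$
starting on some arc of $\d\Pi$ all end at their starting points.
\end{itemize}
Condition (L) is much weaker than \eqref{levy}. We call the speeds \emph{generic} if (F) holds
and, for $j\ne k$, we have $a_j\ne a_k$ almost everywhere on every $j$-th characteristic. Then
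(L) holds for all $b_{jk}$.

\begin{thm}\label{indiv}
(i) Suppose (L). The Fredholm alternative holds if and only if the decoupled problem, obtained by
deleting all $b_{jk}$ with $j\ne k$, has exactly one continuous solution for every $f\in\CC_n$.

(ii) Suppose (L) and (F). The problem is Fredholm if and only if $\NJ$ holds for some $J$. This
set $J$ is unique, and the right-hand side of \eqref{N1} may be replaced by zero.

(iii) For $1\le q\le\infty$, the generic speeds form a residual subset of the set of all
$a\in C^q(\Pi;\R^n)$ with nowhere vanishing components.
\end{thm}

Finally, let $(P_q)$ denote the problem in which each $b_{jj}$ is replaced by
$b_{jj}-q\,\d_ta_j/a_j$.

\begin{thm}\label{reg}
Let $q\ge1$, let $a_j,b_{jk},r_{jk}$ be $C^q$-smooth, and suppose that the Fredholm alternative
holds. Then the following statements are equivalent.

(a) If $f\in C^{q-1}$ and $\d_t^qf$ exists and is continuous, then every continuous solution
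is $C^q$-smooth.

(b) The problem $(P_q)$ satisfies the Fredholm alternative.
\end{thm}

Thus the non-resonance condition for $(P_q)$ is sufficient for (a), and under (L) and (F) it is
necessary. If the $a_j$ do not depend on $t$, then (b) is automatic, and $C^\infty$-data give
$C^\infty$-solutions.

Let us compare these results with earlier work. Kmit and Klyuchnyk \cite{KK} extended \cite{KR}
to general boundary operators. They keep \eqref{levy} and assume that some power of the decoupled
reflection operator is a contraction. They also give further conditions for reflections; for
$n=2$ the condition is that the modulus of the round trip gain never equals one. The recent paper
\cite{KR2} derives $C^q$-regularity from one contraction condition for each order $1,\dots,q$.
It assumes strict hyperbolicity, but it covers integral terms and nonlinear problems, which we do
not treat. We know of no earlier characterization of robust or generic Fredholm solvability for
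$n\times n$ systems with time-dependent coefficients.

Several ideas come from neighbouring subjects. For exponential stability, robustness with respect
to delays or speeds is characterized by the Hale--Silkowski criterion \cite[Chapter 9]{HV}; see
\cite{CMS} for non-autonomous difference equations and \cite{CN} for the sharpness of
dissipativity in the $C^1$-norm. Weights like our $p_j$ are familiar from Lyapunov functions
\cite{BC}. The choice of $J$ resembles the permutation in the Camion--Hoffman theorem on
diagonal dominance \cite{CH}. Studying a weighted shift operator on its orbits is a classical
method \cite{A}. Lemma~\ref{comp} is in the spirit of \cite{NRL}, and its integration by parts
is taken from \cite{KR}. The main new steps are the orientation argument in
Section~\ref{sec:tree} and the construction of perturbations in Section~\ref{sec:nec}.

Section~\ref{sec:rem} contains examples. In Section~\ref{sec:suff} we reduce the problem to the
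boundary and prove that $\NJ$ is sufficient. Theorem~\ref{indiv} is proved in
Sections~\ref{sec:tree} and~\ref{sec:gen}. We complete the proof of Theorem~\ref{main} in
Section~\ref{sec:nec} and prove Theorem~\ref{reg} in Section~\ref{sec:reg}.

\subsection{Some remarks}\label{sec:rem}

\begin{rem}[about the conditions of \cite{KR}]
Under (L), condition $\NJ$ says that the operator $H_0$ of Lemma~\ref{spec} has spectral radius
less than one. For $J=\{1,\dots,m\}$ this is the reflection operator of \cite{KR} with $r_{jk}$
replaced by $|r_{jk}|$. The round trip bounds used there, of orders zero and one, therefore imply
$\NJ$ for the given problem and for $(P_1)$, respectively. So Theorems~\ref{main} and~\ref{reg}
contain all five assertions of \cite[Theorem 1.2]{KR}.
\end{rem}

\begin{rem}[about the choice of $J$]
Let $n=3$, $m=2$, $b_{jk}=0$, let the speeds be arbitrary, and consider
\[
u_1(0,t)=\lambda u_3(0,t),\quad u_2(0,t)=\mu u_3(0,t),\quad u_3(1,t)=u_1(1,t)+u_2(1,t)
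\]
with constants $\lambda,\mu$. For $J=\{1,2\}$, $\{2,3\}$, $\{1,3\}$, condition $\NJ$ reads
\[
|\lambda|+|\mu|<1,\qquad 1+|\mu|<|\lambda|,\qquad 1+|\lambda|<|\mu|,
\]
respectively. In the last two cases no power of the reflection operator is a contraction, since a
round trip multiplies constants by $\lambda+\mu$. If none of the three inequalities holds, the
problem is not Fredholm for any generic speeds.
\end{rem}

\begin{rem}[about coinciding speeds]
Let $n=2$, $a_1=a_2=1$, $r_{12}=r_{21}=1/2$, let $b_{21}=b$ be constant, and let the other
$b_{jk}$ vanish. Then \eqref{levy} fails for $b\ne0$, while the non-resonance condition holds
exactly for $|b|<3/2$. For $b=3/2$ the kernel is infinite-dimensional \cite[Remark 1.5]{KR}. For
every other $b$, integration along the common characteristics gives unique solvability. By
Theorem~\ref{main}, however, arbitrarily small perturbations destroy the Fredholm property
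whenever $|b|\ge3/2$.
\end{rem}

\begin{rem}[about the scope]
We give no criterion for an individual problem which violates both (L) and the non-resonance
condition. Also, we do not claim Theorem~\ref{main} with closeness measured in the $C^1$-norm.
\end{rem}

\section{Reduction to the boundary and sufficiency}\label{sec:suff}

Let $E=C(\T;\R^n)$ with the maximum norm, and write $u(x)=u(x,\cdot)$. Along characteristics, the
Cauchy problem for \eqref{pde} with data at $x=y$ is a Volterra equation. For $f=0$ it defines a
strongly continuous family of invertible operators $U(x,y):u(y)\mapsto u(x)$ on $E$. Define
\[
\MM:E\to E,\qquad \MM v=(B_0v,\,B_1U(1,0)v).
\]

\begin{lem}\label{red}
We have $\KK\cong\ker\MM$ and $\CC_n/\RR\cong E/\ran\MM$.
\end{lem}

\begin{proof}
The solutions of \eqref{pde}--\eqref{per} are $u(x)=U(x,0)v+u^f(x)$, where $v\in E$ and
$u^f(x)=\int_0^xU(x,y)(\al f)(y)\,dy$, with $\al f=(\al_jf_j)_j$. Condition \eqref{bc} means that
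$\MM v=Qf:=(0,-B_1u^f(1))$. This gives the first claim, and $\RR=Q^{-1}(\ran\MM)$.

It remains to show that $\ran\MM+\ran Q=E$. Given $g=(g_0,g_1)\in E$, pad $g_i$ with zeros to
obtain $v_i\in E$ with $B_iv_i=g_i$. The function $(1-x)U(x,0)v_0+xU(x,1)v_1$ has boundary data
$g$ and solves \eqref{pde} with $f=f^g$. Here
\begin{equation}\label{fg}
\al f^g=U(x,1)v_1-U(x,0)v_0,\qquad\mbox{and hence}\qquad g=\MM v_0-Qf^g.\qedhere
\end{equation}
\end{proof}

Fix a continuous even function $\chi$ which is nonincreasing on $[0,\infty)$, equals $1$ on
$[0,1]$ and vanishes on $[2,\infty)$. For a matrix function $e$ and $\ga>0$ put
$e^\ga_{jk}=e_{jk}\,\chi((\al_j-\al_k)/\ga)$. Let $e^0$ be the diagonal part of $e$. If $e_{jk}$ is
continuous and vanishes almost everywhere on the part of each $j$-th characteristic where
$a_j=a_k$, then Dini's theorem gives
\begin{equation}\label{dini}
\max_t\int_0^1|e^\ga_{jk}(\xi,\tau_j(\xi,0,t))|\,d\xi\to0\quad\mbox{as }\ga\downarrow0.
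\end{equation}

\begin{lem}\label{comp}
Let $\tilde U$ correspond to another continuous matrix $\tilde\be$, and put $e=\be-\tilde\be$.
Suppose that for all $j,k$, on every $j$-th characteristic, $e_{jk}$ vanishes at almost every
point where $a_j=a_k$. Then $U(1,0)-\tilde U(1,0)$ is compact. The same holds with any
subinterval in place of $[0,1]$.
\end{lem}

\begin{proof}
Let $U_0$ correspond to $\be=0$, and put $K(x,y)=\int_y^xU_0(x,\xi)e(\xi)U_0(\xi,y)\,d\xi$, that is,
\[
(K(x,y)v)_j(t)=\sum_k\int_y^xe_{jk}(\xi,\tau_j(\xi,x,t))\,v_k(\zeta)\,d\xi,\qquad
\zeta=\tau_k(y,\xi,\tau_j(\xi,x,t)).
\]
We claim that $\{K(x,y)v:\|v\|\le1,\ 0\le y\le x\le1\}$ is relatively compact.

First let $e_{jk}=(\al_j-\al_k)\tilde e_{jk}$ with $\tilde e_{jk}\in C^1$, and let $v\in C^1$.
Since $\d_\xi\zeta=(\al_j-\al_k)\d_t\tau_k$ and $\d_t\zeta=\d_t\tau_k\,\d_t\tau_j$, we have
\[
e_{jk}\,\d_t[v_k(\zeta)]=\tilde e_{jk}\,\d_t\tau_j(\xi,x,t)\,\d_\xi[v_k(\zeta)].
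\]
The factor $\d_t\tau_j(\xi,x,t)=\exp\int_x^\xi(\d_t\al_j)(\eta,\tau_j(\eta,x,t))\,d\eta$ is
$C^1$-smooth in $\xi$. Integration by parts yields $\|\d_tK(x,y)v\|\le C\|v\|$, and the claim
follows by density and the Arzel\`a--Ascoli theorem. In general, \eqref{dini} shows that replacing
$e$ by $e-e^\ga$ changes $K(x,y)$ uniformly little in norm. Moreover, $e_{jk}-e_{jk}^\ga$ is
$\al_j-\al_k$ times a continuous function, which can be approximated uniformly by
$C^1$-functions. This proves the claim.

Now $\tilde U(1,0)-U(1,0)=\int_0^1U(1,\xi)e(\xi)\tilde U(\xi,0)\,d\xi$. Expanding both evolution
operators once by Duhamel's formula around $U_0$, we find that this equals
\begin{multline*}
K(1,0)-\int_0^1U(1,x)\be(x)K(x,0)\,dx-\int_0^1K(1,y)\tilde\be(y)\tilde U(y,0)\,dy\\
+\iint_{y<x}U(1,x)\be(x)K(x,y)\tilde\be(y)\tilde U(y,0)\,dy\,dx .
\end{multline*}
By the claim and strong continuity, all integrands map the unit ball into one compact set. Its
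closed convex hull is compact, and the lemma follows.
\end{proof}

Let $J$ be admissible and $\ga\ge0$. Define a positive operator $H_\ga$ on $\CC_n$ by
$H_\ga w=z$, where
\begin{equation}\label{H}
\eps_j(X_jz_j+\be_{jj}z_j)=\sum_{k\ne j}|\be^\ga_{jk}|w_k,\qquad
z_j(x_j,t)=\sum_{k:\,\eps_k\ne\eps_j}|r^J_{jk}(t)|w_k(x_j,t).
\end{equation}
Let ${\bf e}>0$ be the solution of \eqref{H} with both right-hand sides replaced by $1$. We write
$\rho$ for the spectral radius. Inequalities between vector functions are meant pointwise and
componentwise. Recall that a positive operator $H$ on the continuous functions on a compact set
has $\rho(H)<1$ if $Hp<p$ for some $p>0$.

\begin{lem}\label{spec}
Condition $\NJ$ holds if and only if $\rho(H_\ga)<1$ for some $\ga>0$. Under (L) it is equivalent
to $\rho(H_0)<1$, and also to $\NJ$ with zero on the right-hand side of \eqref{N1}.
\end{lem}

\begin{proof}
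As $\ga\downarrow0$, the continuous functions $\sum_{k\ne j}|\be^\ga_{jk}|p_k$ decrease to the
right-hand side of \eqref{N1}. By compactness, $\NJ$ implies that for small $\ga>0$
\begin{equation}\label{N1g}
\eps_j(X_jp_j+\be_{jj}p_j)>\sum_{k\ne j}|\be^\ga_{jk}|p_k .
\end{equation}
Integration along characteristics gives $H_\ga p<p$.

Conversely, if $\rho(H_\ga)<1$, then $p=(I-H_\ga)^{-1}{\bf e}$ is positive and satisfies
\eqref{N1g} and \eqref{N2} with margin $1$. Mollifying $p_j(x,\tau_j(x,0,s))$ in $s$, we obtain
$C^1$-functions and change $p_j$ and $X_jp_j$ uniformly little.

The same arguments apply to $\ga=0$. Under (L), \eqref{dini} gives $\|H_\ga-H_0\|\to0$. The last
assertion follows, since $H_0\le H_\ga$ and $\rho$ is upper semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (a)$\Rightarrow$(b)$\Rightarrow$(c)]
Choose $\ga>0$ with \eqref{N1g}. Consider the problem with $\be^\ga$ in place of $\be$ and with
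arbitrary inhomogeneous boundary data. Integrating from $x_j$, we write it as $u=\tilde Hu+g$,
where $|\tilde Hu|\le H_\ga|u|$. It is therefore uniquely solvable, and its operator $\MM^\ga$ is
bijective. By Lemma~\ref{comp}, $\MM-\MM^\ga$ is compact. Hence $\MM$ is Fredholm of index zero.

Moreover, \emph{condition $\NJ$ is open in the supremum norm}. Indeed, the same $p$ works for
nearby coefficients by \eqref{N1g}, because perturbed speeds can coincide only where
$|\al_j-\al_k|\le\ga$. This proves (b), and (b) implies (c).
\end{proof}

\section{Broken characteristics and the Fredholm property}\label{sec:tree}

In this section we assume (L) and prove Theorem~\ref{indiv}(i),(ii). Let $\MM^\circ$ be the
operator of the decoupled problem. By Lemma~\ref{comp}, $\MM-\MM^\circ$ is compact.

Consider the graph whose vertices are the points of $\d\Pi$ and whose edges are the
characteristics, labelled by $j$. A function $v:\T\to\R^n$ assigns the number $v_j(t)$ to the
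$j$-th characteristic starting at $(0,t)$. Put
$c_j(t)=\exp\big(-\int_0^1\be_{jj}(\xi,\tau_j(\xi,0,t))\,d\xi\big)$. The value of $\MM^\circ v$ at
a vertex over $x=0$ is $B_0$ applied to the numbers on the $n$ adjacent edges. At a vertex over
$x=1$ it is $B_1$ applied to these numbers, each multiplied by its factor $c_j$. This makes sense
for discontinuous $v$ as well.

Let $z_g(t)$ be the end point of the broken characteristic of type $g$ starting at $(0,t)$. The
points $z_g(t)$ are the vertices of the connected component $\Gamma(t)$ of $(0,t)$.

\begin{lem}\label{orbit}
Let $\MM^\circ$ be Fredholm. There are $c>0$ and a residual set $Y\subset\T$ such that, for
$t\in Y$,
\begin{equation}\label{two}
\|\MM^\circ v\|_\infty\ge c\|v\|_\infty,\qquad \|(\MM^\circ)^*\mu\|\ge c\|\mu\|
\end{equation}
for all finitely supported functions $v$ on the edges of $\Gamma(t)$ and all finitely supported
vector measures $\mu$ on its vertices. If (F) holds, then the points $z_g(t)$ are pairwise
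distinct for $t\in Y$.
\end{lem}

\begin{proof}
Choose a finite subset of $\T$ on which no nonzero element of $\ker\MM^\circ$ vanishes
identically. Then $\MM^\circ$ is bounded below on the continuous functions vanishing on this set.
Since the range is closed, we also have
$\|(\MM^\circ)^*\mu\|\ge c\dist(\mu,\ker(\MM^\circ)^*)$. The measures in the finite-dimensional
space $\ker(\MM^\circ)^*$ have only countably many atoms altogether.

Let $Y$ consist of those $t$ for which $\Gamma(t)$ avoids the finite set and these atoms, and
which lie on the boundary of none of the closed sets $\{z_g=z_{g'}\}$. This set is residual, and
the last assertion holds. For $t\in Y$ the distance above equals $\|\mu\|$, which gives the second
inequality.

To prove the first, move $t$ to a nearby point $t'$. The edges in the support of $v$ and their end
points move along, and their incidences do not change, since $t\in Y$. Take a continuous function
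$0\le\phi\le1$ with $\phi(t)=1$ and small support, and put the values $\phi(t')v$ on the moved
edges. This defines $v^\phi\in E$ which vanishes on the finite set, with
$\|v^\phi\|=\|v\|_\infty$. As the support of $\phi$ shrinks, $\|\MM^\circ v^\phi\|$ tends to
$\|\MM^\circ v\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indiv}(i)]
By Lemma~\ref{red}, it suffices to show that $\MM^\circ$ is injective if it is Fredholm. Let
$\MM^\circ v=0$ and $t\in Y$. Multiply the value of $v$ on each edge of $\Gamma(t)$ by
$(1-d/l)_+$, where $d$ is the graph distance of the edge from $(0,t)$. The result is finitely
supported, and its image under $\MM^\circ$ has norm $O(1/l)$. Letting $l\to\infty$ in
\eqref{two}, we get $v(t)=0$. Since $Y$ is dense, $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indiv}(ii)]
By Section~\ref{sec:suff}, only necessity and uniqueness remain. So let $\MM^\circ$ be Fredholm.

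The types are the vertices of an $n$-regular tree $\Gamma$, whose root $o$ is the empty type. Give
the vertex $g$ the equations which hold at $z_g(t)$. For every $t\in\T$ we obtain a bounded
operator $T_t$ from the space $c_0$ over the edges to the space $c_0$ over the scalar equations.
For $t\in Y$ we have $\Gamma(t)=\Gamma$, so $T_t$ satisfies \eqref{two}. The entries of $T_t$ are
continuous in $t$, so both inequalities extend to all $t$. Consequently $T_t^*$ is a bijection of
the corresponding $\ell^1$-spaces, with inverse bounded by $1/c$. For an edge $e$ put
\[
y_e(t)=(T_t^*)^{-1}\delta_e .
\]
Since $T_t^*$ is strongly continuous, $y_e(t)$ is norm continuous in $t$.

\emph{Each edge has a direction.} Removing $e$ cuts $\Gamma$ into two halves. Split
$y_e=y'+y''$ accordingly. The supports of $T_t^*y'$ and $T_t^*y''$ can have only $e$ in common,
and the sum of these two elements is $\delta_e$. Hence $T_t^*y'=\lambda\delta_e$ for some number
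$\lambda$, and so $y'=\lambda y_e$. It follows that $y_e$ is supported in exactly one half. Call
the end point of $e$ in that half the \emph{source} of $e$. By continuity and the connectedness of
$\T$, the source does not depend on $t$. Moving the root to the end point of $e$ over $x=0$, we
see that whether the source lies over $x=0$ depends only on the label of $e$. Let $J$ be the set
of labels for which it does.

\emph{The inequalities.} Let $e_1,\dots,e_n$ be the edges at $o$, and let $\delta_{o,i}$
correspond to the $i$-th equation at $o$. Applying $(T_t^*)^{-1}$ to $T_t^*\delta_{o,i}$, we get
\begin{equation}\label{vertex}
\sum_j(B_0(t))_{ij}\,y_{e_j}=\delta_{o,i},\qquad i=1,\dots,m.
\end{equation}
The $y_{e_k}$ with $k\notin J$ have pairwise disjoint supports, which do not contain $o$.
Evaluating \eqref{vertex} at $o$, we see that the columns of $B_0(t)$ with indices in $J$ have
rank $m$. Likewise, the columns of $B_1(t)$ with indices outside $J$ have rank $n-m$. Thus $|J|=m$
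and $J$ is admissible. Solving \eqref{vertex}, we obtain
\begin{equation}\label{solved}
y_{e_j}=\mbox{(a nonzero element supported at $o$)}+\sum_{k\notin J}r^J_{jk}(t)\,y_{e_k},
\qquad j\in J.
\end{equation}
The summands have disjoint supports. Therefore the positive continuous functions
$P_j(t)=\|y_{e_j}(t)\|_{\ell^1}$ satisfy $P_j>\sum_k|r^J_{jk}|P_k$ for $j\in J$. The same argument
applies at the vertices over $x=1$, with $c_jy_{e_j}$ in place of $y_{e_j}$. Hence the solution of
$X_jp_j+\be_{jj}p_j=0$, $p_j(0,\cdot)=P_j$, satisfies \eqref{N2}. So $H_0p<p$, and $\NJ$ follows
from Lemma~\ref{spec}.

\emph{Uniqueness.} Suppose that $({\rm N}_{J'})$ holds. Then \eqref{solved} and its analogue over
$x=1$ hold with $J'$ in place of $J$, and we may iterate them. The remainders tend to zero,
because $\|y_e\|\le1/c$ and $\rho(H_0)<1$ for $J'$. Thus each $y_e$ is supported in the half
prescribed by $J'$, and $J'=J$.
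\end{proof}

\section{Generic speeds}\label{sec:gen}

We need two explicit ways of making speeds generic. Fix a finite $q\ge1$. By a theorem of
Jarn\'{\i}k \cite{J} (see also \cite[Chapter XIII]{Br}), there is a continuous function on $[0,1]$
which has a finite approximate derivative at almost no point. Let $\omega\in C^{q+1}[0,1]$ have
this function as its derivative of order $q+1$.

\begin{lem}\label{null}
Let $\bar\al\in C^{q+1}(\Pi;\R^n)$, let $\psi\in C^\infty[0,1]$ vanish at $0$ and $1$, and put
\begin{equation}\label{shake}
\al_j(x,t)=\bar\al_j\big(x,t-j\psi(x)\omega(x)\big)+j(\psi\omega)'(x).
\end{equation}
Then $\al\in C^q$, and its $j$-th characteristics are those of $\bar\al$ plus $j\psi\omega$. On
each of them, $\al_j\ne\al_k$ for all $k\ne j$ and almost all $x$ with $\psi(x)\ne0$.
\end{lem}

\begin{proof}
The first statements are immediate, and they show that the characteristics are $C^{q+1}$-curves.
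Along such a curve, on an interval where $\psi\ne0$, the equation $\al_j=\al_k$ has the form
$\omega'=F$ with $F\in C^{q+1}$. If this holds on a set of positive measure, then
$\omega^{(q+1)}=F^{(q)}$ almost everywhere on that set. Hence $\omega^{(q+1)}$ is approximately
differentiable almost everywhere on it, a contradiction.
\end{proof}

Condition (F) involves only the crossing maps $\sigma_j(t)=\tau_j(1,0,t)$.

\begin{lem}\label{free}
There are $h_1,\dots,h_n\in C^{q+2}(\T)$ such that (F) holds whenever
$\sigma_j=\bar\sigma_j\circ({\rm id}+\eta h_j)$, where the $\bar\sigma_j$ are
$C^\infty$-diffeomorphisms and $0<\eta\max_j\|h_j'\|_\infty<1$.
\end{lem}

\begin{proof}
For $\nu\ge q+3$ choose distinct points $t_\nu\in\T$ and labels $j(\nu)$ such that the points with
any given label are dense. Let $\zeta_\nu$ have norm at most one in $C^{\nu-1}(\T)$, be smooth
away from $t_\nu$, and fail to be $C^\nu$ near $t_\nu$. Put
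$h_j=\sum_{j(\nu)=j}2^{-\nu}\zeta_\nu$.

Suppose that (F) fails, and take a shortest type which closes up on an open arc. Shorter types
close up only on nowhere dense closed sets. After shrinking the arc, we may therefore assume that
the arcs visited before the return are pairwise disjoint. Each segment of the broken
characteristic has an arc of left end points. For two segments with the same label these arcs are
disjoint, since otherwise the arcs of right end points would coincide as well.

Let $\nu$ be the least index such that $t_\nu$ lies in the left arc of a segment with label
$j(\nu)$. The return map is a composition of maps $\sigma_j^{\pm1}$, one for each segment. On the
relevant arcs all of them are $C^\nu$-diffeomorphisms, except for exactly one, which is not
$C^\nu$. So the return map is not $C^\nu$, although it is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indiv}(iii)]
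Start with a smooth $\al$ and a small $\eta>0$. Let $\bar\al$ be the field whose $j$-th
characteristics are $x\mapsto\tau_j(x,0,s+\eta xh_j(s))$. Then apply \eqref{shake} with
$\psi=\eta\sin\pi x$, and call the result $\al^{[\eta]}$. It is generic by Lemmas~\ref{null}
and~\ref{free}, and $\al^{[\eta]}\to\al$ in $C^q$ as $\eta\to0$.

The measure of $\{x:\al_j=\al_k\mbox{ at }(x,\tau_j(x,0,t))\}$ is upper semicontinuous in
$(\al,t)\in C^1\times\T$. Hence the requirement that it be less than $1/\nu$ for all $t$ is open in
$C^1$. So is the requirement that a given type does not close up on the whole of a given arc with
rational end points. Thus the generic speeds are the intersection of countably many $C^1$-open
sets. Each of them is dense in $C^q$ for every finite $q$, and hence, by mollification, in
$C^\infty$.
\end{proof}

\section{Necessity of the non-resonance condition}\label{sec:nec}

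In this section we prove the implication (c)$\Rightarrow$(a) of Theorem~\ref{main}. We describe a
problem by its data $(\al,\be,r)$. Let $\UU$ be an open ball in the supremum norm, centred at the
given data, in which every problem with $C^1$-coefficients is Fredholm. We use
Section~\ref{sec:gen} with $q=1$.

Generic perturbations alone do not give \eqref{N1}, because they switch off its coupling terms.
They do, however, determine $J$.

\begin{lem}\label{oneJ}
There is a set $J$ such that every problem in $\UU$ with $C^1$-coefficients and generic speeds
satisfies $\NJ$. This set is admissible for the given problem.
\end{lem}

\begin{proof}
By Theorem~\ref{indiv}(ii), each such problem has a unique set $J$. Take two such problems. Since
$\NJ$ is open, we can replace them by smooth data in $\UU$ which satisfy the same respective
conditions. Join these by a segment, and apply $\al\mapsto\al^{[\eta]}$ along it with one small
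$\eta$. We get a continuous path in $\UU$ of problems with generic speeds, whose ends still satisfy
the two conditions. By openness and uniqueness, $J$ is locally constant along the path, hence
constant.

If admissibility failed for the given problem at some $t_0$, it would fail for a nearby smooth
$r'$ with $r'(t_0)=r(t_0)$. Combining $r'$ with smooth $\be'$ and generic speeds gives a
contradiction.
\end{proof}

Fix this $J$. Fix $\delta\in(0,1)$ so small that changes of size at most $4\delta$ in $\al$, $\be$
and $r^J$ keep the problem in $\UU$. Next fix $\theta\in(0,1/4)$, small in terms of $\delta$, $n$
and $\|\be\|_\infty$, and put $\kappa=\theta\delta$. Finally let $\De=1/N$ with $N$ a large integer.
The symbols $O$ and $o$ refer to $\De\to0$ and are uniform in all other variables.

We introduce a finite model of the inequalities \eqref{N1}--\eqref{N2}. It has \emph{stations}
$i=0,\dots,N+1$, placed at $\xi_0=0$, $\xi_{N+1}=1$, and $\xi_i=(i-\frac12)\De$ for $1\le i\le N$.
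\begin{itemize}
\item At a station $1\le i\le N$ every index is both \emph{incoming} and \emph{outgoing}. The
\emph{exit} of $j$ is $\xi_i+\eps_j\De/2$, and its \emph{entry} is $\xi_i-\eps_j\De/2$.
\item At station $0$ the indices in $J$ are outgoing and the others are incoming. At station $N+1$
it is the other way round. Here entries and exits equal $\xi_i$.
\end{itemize}
If $k$ is incoming at $i$, its entry is the exit of $k$ at station $i-\eps_k$. For $j$ outgoing at
$i$, let $\hat u(i,j,s)$ be the value of $u_j$ at its exit, on the $j$-th characteristic through
$(\xi_i,s)$.

In time we use the grid $\G=2\pi\De^2\Z/2\pi\Z$. To group nearly equal speeds, define for
$y\in\R^n$
\[
\Phi_j(y)=y_j-\meas\Big((-\infty,y_j]\cap\bigcup_k[y_k-\sqrt\De,\,y_k+\sqrt\De]\Big).
\]
The Lipschitz constant of $\Phi$ is bounded in terms of $n$. Moreover,
$\Phi_j(y)=y_j+O(\sqrt\De)$, and $\Phi_j(y)=\Phi_k(y)$ if $|y_j-y_k|\le\sqrt\De$. We write
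$j\sim k$ at $(i,t)$ if $\Phi_j=\Phi_k$ at $\al(\xi_i,t)$.

For $t\in\G$, outgoing $j$ and incoming $k$ we define weights $W_{jk}=W_{jk}(i,t)$. At the two
boundary stations, $W_{jk}=|r^J_{jk}(t)|+\delta$. At the other stations,
\[
W_{jj}=1-\eps_j\De\be_{jj}(\xi_i,t)+\delta\De,\qquad
W_{jk}=\De\big(|\be_{jk}(\xi_i,t)|+\delta\big)\quad\mbox{if }k\sim j,\ k\ne j,
\]
and $W_{jk}=0$ if $k\not\sim j$. Put $t_{ik}=t+(\xi_{i-\eps_k}-\xi_i)\al_k(\xi_i,t)$. For a function
$V\ge0$ of the triples $(i,j,t)$ with $j$ outgoing at $i$ and $t\in\G$, set
\begin{align*}
V^*(i,k,t)&=\max\{V(i-\eps_k,k,t'):\ t'\in\G,\ |t'-t_{ik}|\le\kappa\De\},\\
(\BB V)(i,j,t)&=\sum_kW_{jk}(i,t)V^*(i,k,t).
\end{align*}
As in dynamic programming, $\BB$ is a maximum of linear maps. A \emph{policy} is a family of maps
$\varpi_{ik}:\G\to\G$ with nondecreasing lifts such that $|\varpi_{ik}(t)-t_{ik}|\le\kappa\De$. It
defines the nonnegative matrix
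\[
(W^\varpi V)(i,j,t)=\sum_kW_{jk}(i,t)\,V(i-\eps_k,k,\varpi_{ik}(t)).
\]

\begin{lem}\label{policy}
If $\De$ is small enough, then $\rho(W^\varpi)<1$ for every policy $\varpi$.
\end{lem}

\begin{proof}
\emph{Step 1. A family of perturbed problems.}
For $t\in\G$ let $I_t=[t-\De^2,t+\De^2]$, and choose disjoint closed subarcs
$I_{t,1},\dots,I_{t,n}$ of $I_t$. Since $\varpi_{ik}$ is monotone, there is a smooth increasing
diffeomorphism $\phi_{ik}$ of $\T$ which maps each $I_t$ into the interior of
$I_{\varpi_{ik}(t),k}$, with derivative less than $1/2$ on $I_t$. By monotonicity,
\begin{equation}\label{steer}
|\phi_{ik}(s)-s-(\xi_{i-\eps_k}-\xi_i)\al_k(\xi_i,s)|\le\kappa\De+O(\De^2)\quad\mbox{for all }s.
\end{equation}
Choose smooth functions $A_{ij}$ on $\T$ which equal $\Phi_j(\al(\xi_i,t))$ on each $I_t$ and have
derivatives $O(1)$. The straight lines
\[
L_{ij}(x,s)=s+(x-\xi_i)A_{ij}(s),\quad s\in\T,
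\]
foliate the strip $|x-\xi_i|\le2\De$. Put $\ell_1=(1-2\theta)\De$. The \emph{core} of a station
$1\le i\le N$ is the interval $|x-\xi_i|\le\ell_1/2$. The core of a boundary station is the point
$\xi_i$.

We define a field $\bar\al$ by prescribing its $k$-th characteristics. On the cores they are the
lines $L_{ik}$. Between the cores of $i$ and $i-\eps_k$ we pass from $L_{ik}(x,s)$ to
$L_{i-\eps_k,k}(x,\phi_{ik}(s))$ by a convex combination. Its coefficient is a smooth function of
$x$, flat at both ends, with slope at most $2/(\theta\De)$. These curves depend increasingly on
$s$, with positive derivative. By \eqref{steer} the two lines differ by at most
$\kappa\De+O(\De^{3/2})$. Hence $|\bar\al-\al|\le2\delta+O(\sqrt\De)$.

In this construction, precompose the transition map from station $0$ to station $1$ with
${\rm id}+\eta h_k$, where $\eta>0$ is very small. The listed properties of $\phi_{ik}$, apart from
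infinite smoothness, persist. Now $\bar\al\in C^2$, and it satisfies (F) by Lemma~\ref{free}.

For $0\le\ell\le\ell_1$ let $\psi_\ell$ be a very small fixed multiple of
\[
\sin(\pi Nx)\,\vartheta\big(\cos^2(\pi Nx)-\sin^2(\pi N\ell/2)\big),
\]
where $\vartheta$ is smooth and vanishes exactly on $(-\infty,0]$. Thus $\psi_\ell$ vanishes
exactly at the multiples of $\De$ and on the \emph{active} intervals $|x-\xi_i|\le\ell/2$,
$1\le i\le N$. Apply \eqref{shake} to $\bar\al$ and $\psi_\ell$, and call the result $\al^\ell$. We
have $|\al^\ell-\al|\le3\delta$. For every $\ell$, the $k$-th characteristic through $(\xi_i,s)$
passes through $(\xi_{i-\eps_k},\phi_{ik}(s))$. For $\ell=0$ the speeds are generic.

For $1\le i\le N$, the \emph{$j$-tube} at $(i,t)$ is the union of the lines $L_{ij}(\cdot,s)$,
$s\in I_t$, over the core. For fixed $j$ these tubes are disjoint compact sets. Choose a smooth
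$\be'$ with $|\be'-\be|\le3\delta$ whose $j$-th row is constant on each $j$-tube, with
\[
\be'_{jj}=\be_{jj}(\xi_i,t)-2\delta\eps_j,\qquad
|\be'_{jk}|=|\be_{jk}(\xi_i,t)|+2\delta\quad(k\ne j).
\]
Choose a smooth $r'$ with $|r'^J-r^J|\le2\delta$ and $|r'^J_{jk}|=|r^J_{jk}(t)|+\delta$ on each
$I_t$. All the problems $(\al^\ell,\be',r')$ lie in $\UU$ and have $C^1$-coefficients. So they are
Fredholm.

\emph{Step 2. Restriction to the tubes.}
If $k\sim j$ at $(i,t)$, then the $j$-tube and the $k$-tube coincide, and $\bar\al_j=\bar\al_k$ on
them. If $k\not\sim j$, then $\bar\al_j\ne\bar\al_k$ everywhere on the $j$-tube, because two
straight lines with a common point and the same slope are equal.

Delete the off-diagonal entries of $\be'$ outside the active intervals. On the active intervals
replace $\be'$ by $(\be')^\ga$, formed with the speeds $\al^\ell$ and a very small $\ga$. By
Lemmas~\ref{null} and~\ref{comp}, this changes the evolution operators by compact operators. Let
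$\tilde U_i$ be the modified evolution from $(i-1)\De$ to $i\De$, and let $B_0',B_1'$ be the
boundary matrices of $r'$. Then
\begin{equation}\label{chain}
\big(u(i\De)\big)_{i=0}^N\mapsto
\Big(B_0'u(0),\ \big(u(i\De)-\tilde U_iu((i-1)\De)\big)_{i=1}^N,\ B_1'u(1)\Big)
\end{equation}
is a Fredholm operator on $E^{N+1}$. Indeed, eliminating all traces except $u(0)$ leaves a compact
perturbation of the operator $\MM$ of the problem $(\al^\ell,\be',r')$.

For $s\in I_t$ and $1\le i\le N$, the modified system on the $n$ characteristics through
$(\xi_i,s)$ is a closed system of ordinary differential equations. Its transfer matrix from
$(i-1)\De$ to $i\De$ is
\[
D'\exp(-\ell\tilde\be)D''=I+O(\De).
\]
Here $\tilde\be$ consists of the tube values $\be'_{jk}$ with $j\sim k$ and of zeros elsewhere. The
diagonal matrices $D',D''$ account for $\be'_{jj}$ outside the active interval. So at every station
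we can solve for the values at the exits. After multiplication by an invertible matrix depending
continuously on $s$, the corresponding components of \eqref{chain} become
\begin{equation}\label{G}
\hat u(i,j,s)-\sum_kR^\ell_{jk}(i,s)\,\hat u(i-\eps_k,k,\phi_{ik}(s)),\qquad s\in I_t,
\end{equation}
with $R^\ell$ continuous in $(\ell,s)$. At the boundary stations $R^\ell=r'^J$. At the others,
\[
R^{\ell_1}_{jk}=\delta_{jk}-\eps_j\De\tilde\be_{jk}+O(\theta\De+\De^2),
\]
where $\delta_{jk}$ is the Kronecker symbol and the constant depends only on $n$ and
$\|\be\|_\infty$. By our choice of $\theta$, for small $\De$,
\begin{equation}\label{dom}
|R^{\ell_1}_{jk}(i,s)|\ge W_{jk}(i,t)\quad\mbox{for all }s\in I_t.
\end{equation}

Let $Z$ be the compact set of all $(i,j,s)$ with $j$ outgoing at $i$ and $s\in\bigcup_tI_{t,j}$.
The \emph{arrows} $(i,j,s)\to(i-\eps_k,k,\phi_{ik}(s))$, with $k$ incoming at $i$, lead from $Z$
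into $Z$. Hence \eqref{G} defines an operator $I-G_\ell$ on $C(Z)$, which is norm continuous in
$\ell$. The passage from the target space of \eqref{chain} to $C(Z)$ is surjective, since
continuous functions extend. It maps the range of \eqref{chain} into $\ran(I-G_\ell)$. Therefore
$\ran(I-G_\ell)$ has finite codimension, and so it is closed.

\emph{Step 3. Continuation in $\ell$.}
Let $|G_\ell|$ be the operator with coefficients $|R^\ell_{jk}|$. We claim that $\rho(|G_\ell|)<1$
for all $\ell\in[0,\ell_1]$. For $\ell=0$ the problem satisfies $\NJ$ by Lemma~\ref{oneJ}, and its
weights give $|G_0|\hat p<\hat p$. The set of $\ell$ with $\rho(|G_\ell|)<1$ is open. Let $\ell_*$ be
a limit point of this set.

As in Lemma~\ref{orbit}, there are $c>0$ and a countable set $Z_0\subset Z$ such that
$\|(I-G^*_{\ell_*})\mu\|\ge c\|\mu\|$ for all purely atomic measures $\mu$ with no atom in $Z_0$.
For $\ell$ near $\ell_*$ the same holds for $G_\ell$, with $c/2$ in place of $c$.

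Each point $(i',k,s')$ of $Z$ receives at most one arrow. Indeed, it determines $i=i'+\eps_k$ and
$s=\phi_{ik}^{-1}(s')$, and $s$ determines $j$ because the arcs $I_{t,j}$ are disjoint. Only
countably many points lie on cycles of arrows, since the $\phi_{ik}$ contract the arcs $I_t$. Only
countably many points have a path to $Z_0$. For any other $z\in Z$, distinct paths from $z$ end at
distinct points outside $Z_0$. So, if $\rho(|G_\ell|)<1$, there is no cancellation in
$\mu=\sum_{\nu\ge0}(G_\ell^*)^\nu\delta_z$, and
\[
P(z):=\sum_{\nu\ge0}(|G_\ell|^\nu1)(z)=\|\mu\|\le2/c .
\]
By continuity $P\le2/c$ on all of $Z$. Since $|G_\ell|P=P-1$, we get $|G_{\ell_*}|P<P$ once $\ell$
is close enough to $\ell_*$. This proves the claim.

Finally, take $P>0$ with $|G_{\ell_1}|P<P$, and put $V(i,j,t)=\min_{s\in I_{t,j}}P(i,j,s)$. By
\eqref{dom}, $W^\varpi V<V$.
\end{proof}

\begin{lem}\label{bell}
If $\De$ is small enough, then there is $V>0$ with $\BB V<V$.
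\end{lem}

\begin{proof}
For $\eta>0$ apply Brouwer's theorem to $V\mapsto(\BB V+\eta)/\|\BB V+\eta\|_{\ell^1}$ on the
standard simplex. It gives $V>0$ and $\lambda>0$ with $\BB V+\eta=\lambda V$. If $\lambda\le1$ for
some $\eta$, we are done. Otherwise, letting $\eta\to0$ along a subsequence, we find $V\ge0$,
$V\ne0$, with $\BB V\ge V$.

Let $\varpi_{ik}(t)$ be the leftmost maximizer in the definition of $V^*(i,k,t)$. The window of
admissible $t'$ moves to the right as $t$ increases, so $\varpi_{ik}$ is nondecreasing. Thus
$\varpi$ is a policy with $W^\varpi V=\BB V\ge V$. This contradicts Lemma~\ref{policy}.
\end{proof}

By Lemma~\ref{spec}, the next lemma completes the proof of Theorem~\ref{main}. It concerns the
given, unperturbed problem.

\begin{lem}
If $\De$ is small enough, then $\rho(H_\De)<1$.
\end{lem}

\begin{proof}
Suppose that $\rho(H_\De)\ge1$. For $\lambda>\rho(H_\De)$ put $w=(\lambda-H_\De)^{-1}{\bf e}>0$.
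The spectral radius of a positive operator belongs to its spectrum, and the norm of a positive
operator is attained at the constant $1$. Hence $\|w\|_\infty\to\infty$ as
$\lambda\downarrow\rho(H_\De)$. We will bound $w$ independently of $\lambda$. Since $\lambda>1$,
\begin{equation}\label{w}
0\le\eps_j(X_jw_j+\be_{jj}w_j)\le\sum_{k\ne j}|\be^\De_{jk}|w_k+1,\qquad
w_j(x_j,\cdot)\le\sum_k|r^J_{jk}|w_k(x_j,\cdot)+1 .
\end{equation}
By the first inequality, between entry and exit $w_j$ is at most twice its exit value on the same
characteristic. So it suffices to bound
\[
\Lambda=\max\{\hat w(i,j,s)/V(i,j,t):\ t\in\G,\ |s-t|\le\pi\De^2\},
\]
where $V$ is given by Lemma~\ref{bell} and the maximum runs also over $i$ and $j$.

Entries are exits of neighbouring stations. Therefore, for all $i$, all $t\in\G$ and all incoming
$k$,
\begin{equation}\label{entry}
w_k\le\Lambda V^*(i,k,t)
\end{equation}
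at those points of the entry which lie within $3\kappa\De/4$ of the $k$-th characteristic through
$(\xi_i,t)$. Let the maximum $\Lambda$ be attained at $(i,j,s,t)$. We show that
\begin{equation}\label{goal}
\hat w(i,j,s)\le\Lambda\,(\BB V)(i,j,t)+1 .
\end{equation}
This gives $\Lambda\le1/\min(V-\BB V)$, as required. At a boundary station \eqref{goal} follows
directly from \eqref{w} and \eqref{entry}. So let $1\le i\le N$, and put
\[
\Omega(\varrho)=\{(x,t'):\ |x-\xi_i|\le\De/2,\ |t'-t-(x-\xi_i)\al_j(\xi_i,t)|\le\varrho\De\}.
\]
On $\Omega(\kappa)$ each $\al_k$ differs from $\al_k(\xi_i,t)$ by at most $C_0\De$, with $C_0$
independent of $\De$. Let $\JJ$ be the set of indices which can be reached from $j$ by steps
$k\to l$ with $|\al_k-\al_l|\le(2C_0+2)\De$ at $(\xi_i,t)$. Then $\be^\De_{kl}=0$ on
$\Omega(\kappa)$ for $k\in\JJ$, $l\notin\JJ$. The slopes $\al_k$, $k\in\JJ$, differ by $O(\De)$.
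Hence their characteristics drift by only $O(\De^2)$ relative to the axis of $\Omega(\kappa)$.
Also, all indices in $\JJ$ are equivalent under $\sim$ at $(i,t)$ and at all grid points at
distance $O(\De)$ from $(\xi_i,t)$.

Put $\Sigma=1+\Lambda\sum_{k\in\JJ}V^*(i,k,t)$. We claim that, with $C$ independent of $\De$ and
$\lambda$,
\begin{equation}\label{local}
w_k\le C\Sigma\quad\mbox{on }\Omega(\kappa/8),\quad k\in\JJ.
\end{equation}
Suppose first that all $\eps_k$, $k\in\JJ$, are equal. Then \eqref{local} follows from
\eqref{entry} and Gronwall's inequality, applied on the trapezoid whose half-width decreases from
$\kappa\De/2$ at the entry to $\kappa\De/4$ at the exit.

Otherwise, given $l\in\JJ$, choose $k\in\JJ$ with $\eps_k=-\eps_l$. Put $i'=i-\eps_k=i+\eps_l$, and
let $t'$ be a grid point nearest to $t_{ik}$. At station $i'$ the index $k$ is outgoing, $l$ is
incoming, and $W_{kl}(i',t')\ge\delta\De$. Consequently
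\[
V^*(i,k,t)\ge V(i',k,t')>(\BB V)(i',k,t')\ge\delta\De\,V^*(i',l,t').
\]
Now \eqref{entry} at $(i',t')$ gives $w_l\le\Sigma/(\delta\De)$ on the side of $\Omega(\kappa/2)$
through which $l$ exits. Hence $w_l\le2\Sigma/(\delta\De)$ on $\Omega(\kappa/4)$, for every
$l\in\JJ$. Inserting this into \eqref{w} and integrating from the entry, over a length at most
$\De$, we obtain \eqref{local}.

Integrating \eqref{w} once more, now with \eqref{local}, we get
$w_k\le\Lambda V^*(i,k,t)+O(\De)\Sigma$ on $\Omega(\kappa/16)$ for $k\in\JJ$. A last integration,
along the $j$-th characteristic through $(\xi_i,s)$, and the uniform continuity of $\be$ yield
\[
\hat w(i,j,s)\le(1-\eps_j\De\be_{jj})\Lambda V^*(i,j,t)
+\De\sum_{k\in\JJ\setminus\{j\}}|\be_{jk}|\,\Lambda V^*(i,k,t)+o(\De)\Sigma+2\De ,
\]
where $\be$ is evaluated at $(\xi_i,t)$. The terms $\delta\De$ in the weights $W_{jk}$, $k\in\JJ$,
absorb $o(\De)(\Sigma-1)$. This proves \eqref{goal}.
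\end{proof}

\section{Solution regularity}\label{sec:reg}

In this section we prove Theorem~\ref{reg}. Let $E^{(q)}=C^q(\T;\R^n)$. We use the standard
regularity of the Cauchy problem in $x$, obtained by differentiating its Volterra equation: the
operators $U(x,y)$ are uniformly bounded on $E^{(l)}$ for $l\le q$, and if $u(y)\in E^{(q)}$ and $f$
is as in (a), then $u$ has continuous $t$-derivatives up to order $q$. Equation \eqref{pde} then
gives $u\in C^q(\Pi;\R^n)$.

First we show that (a) is equivalent to
\begin{equation}\label{ell}
v\in E,\ \MM v\in E^{(q)}\quad\Longrightarrow\quad v\in E^{(q)}.
\end{equation}
If $f$ is as in (a), then $Qf\in E^{(q)}$, so \eqref{ell} implies (a). Conversely, let
$\MM v=g\in E^{(q)}$. In \eqref{fg} both $v_0$ and $f^g$ are $C^q$-smooth, and $\MM(v_0-v)=Qf^g$.
So (a) gives $v_0-v\in E^{(q)}$.

Next, let $\MM'$ be the restriction of $\MM$ to an operator on $E^{(q)}$. Then
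$\ker\MM'\subset\ker\MM$. The natural map $E^{(q)}/\ran\MM'\to E/\ran\MM$ is onto, because
$E^{(q)}$ is dense and $\ran\MM$ is closed and of finite codimension. Property \eqref{ell} says
precisely that the inclusion is an equality and that this map is injective. Since $\MM$ has index
zero, \eqref{ell} holds if and only if $\MM'$ is Fredholm of index zero.

Finally, let $U_q$ and $\MM_q$ be the operators of $(P_q)$. Its diagonal coefficients are
$\be_{jj}+q\,\d_t\al_j$. For $v\in E^{(q)}$ and $u(x)=U(x,0)v$, differentiate the identity
\[
u_j(x,t)=v_j(\tau_j(0,x,t))-\int_0^x(\be u)_j(\xi,\tau_j(\xi,x,t))\,d\xi
\]
$q$ times in $t$. The terms of highest order acquire the factor
\[
(\d_t\tau_j(\xi,x,t))^q=\exp\Big(-q\int_\xi^x(\d_t\al_j)(\eta,\tau_j(\eta,x,t))\,d\eta\Big),
\]
and all other terms are bounded by $C\|v\|_{E^{(q-1)}}$. Thus $\d_t^qu$ satisfies the integral form
of the homogeneous system of $(P_q)$ up to such an error. Gronwall's inequality and the Leibniz
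rule give
\[
\|\d_t^qU(1,0)v-U_q(1,0)\d_t^qv\|+\|\d_t^q\MM'v-\MM_q\d_t^qv\|\le C\|v\|_{E^{(q-1)}} .
\]
Hence $\d_t^q\MM'-\MM_q\d_t^q$ is compact from $E^{(q)}$ to $E$. The operator
$\d_t^q:E^{(q)}\to E$ is Fredholm of index zero. So $\MM'$ is Fredholm of index zero if and only if
$\MM_q$ is. By Lemma~\ref{red}, this is statement (b). \qed

\end{document}
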